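\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newcommand{\RT}{\mathrm{RT}}
\newcommand{\URT}{\mathrm{URT}}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\mk}{{\bullet}}
\newcommand{\ul}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}

\begin{document}
\title{The undirected repetition threshold without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The undirected repetition threshold $\URT(k)$ measures how far apart an infinite word on $k$ letters can keep factors that are equal or are reversals of one another. Currie and Mol proved that $\URT(k)=\frac{k-1}{k-2}$ for $4\leq k\leq 21$, with a separate computer-verified morphism for each $k$, and conjectured that the formula holds for all $k\geq 4$. We give an elementary proof that can be checked by hand. One construction handles every $k\geq 9$, so the proof also establishes the conjecture.

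\noindent
\textbf{MSC 2020:} 68R15

\noindent
\textbf{Keywords:} Repetition thresholds, Undirected powers, Gapped repeats, Gapped palindromes
\end{abstract}

\section{Introduction}\label{Intro}

If $x$ is a nonempty word, then $xyx$ is an \emph{ordinary power} of exponent $|xyx|/|xy|$. Write $x^R$ for the reversal of $x$. Following Currie and Mol~\cite{CM19,CM21}, we call $xyx'$ an \emph{undirected power} of exponent $|xyx'|/|xy|$ whenever $x'$ is $x$ or $x^R$. A word is \emph{undirected $\gamma$-free} if all undirected powers among its factors have exponent less than $\gamma$. The \emph{undirected repetition threshold} $\URT(k)$ is the infimum of those $\gamma\in(1,2]$ for which some infinite word on $k$ letters is undirected $\gamma$-free.

The corresponding threshold for ordinary powers is $\RT(k)=k/(k-1)$ for $k\geq 5$. This was conjectured by Dejean~\cite{Dejean}, and proved in a long series of papers including~\cite{MO,Carpi,CR,Rao}. Currie and Mol showed that $\URT(k)\geq (k-1)/(k-2)$ for $k\geq 4$, and conjectured equality. They proved it for $k\in\{4,8,12\}$ in~\cite{CM19}, and the main theorem of~\cite{CM21} gives equality for $4\leq k\leq 21$. We know of no other proof of that theorem. We prove it in the following stronger form.

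\begin{theorem}\label{Main}
The equality $\URT(k)=(k-1)/(k-2)$ holds for all $k\geq 4$.
\end{theorem}

The proof in~\cite{CM21} uses eighteen binary morphisms, with images of length up to $31$. For each one, a computer verifies a synchronization property, tests a long prefix of the resulting word, and searches for kernel repetitions. The proof below uses no computer and does not depend on Dejean's theorem or on any result of~\cite{CM19,CM21}. A single argument replaces thirteen of the eighteen cases, and $k=4$ takes a short induction. The cases $5\leq k\leq 8$ share one substitution of length $4$. They also require inspecting four short words and two small tables, all printed below.

Several of the ideas are inherited. Generating a word from a sequence of permutations goes back to Pansiot~\cite{Pansiot}, and was adapted to undirected powers in~\cite{CM19}. Reducing long repetitions to repetitions of permutations, and then desubstituting, is the method of Moulin-Ollagnier~\cite{MO}. Carpi~\cite{Carpi} first treated all large alphabets together in the ordinary setting. Two interleaved cyclic sequences of letters were used to reach the ordinary exponent $(k-1)/(k-2)$ in balanced words by Dvo\v{r}\'akov\'a, Opo\v{c}ensk\'a, Pelantov\'a and Shur~\cite{DOPS}. The Euler circuit in Lemma~\ref{BigWalk} is the standard device for universal cycles~\cite{Jackson}, and the digit sequence used there is a classical Toeplitz word.

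The article is arranged as follows. Section~\ref{Lower} gives the lower bound, by a condensed form of the argument in~\cite{CM21}. Section~\ref{Four} gives the upper bound for $k=4$, and Section~\ref{Rest} gives it for $k\geq 5$.

Throughout, we put $n=k-2$ and number positions from $0$. A \emph{repeat} of \emph{length} $\ell\geq 1$ and \emph{distance} $D\geq 1$ is an occurrence of a word $x$ of length $\ell$, together with an occurrence of a word $x'$ starting $D$ positions later, such that either $x'=x$ (a \emph{direct} repeat), or $x'=x^R$ and $D\geq\ell$ (a \emph{reverse} repeat). The symbols $x$, $x'$, $\ell$ and $D$ always refer to the repeat under discussion. A repeat is \emph{bad} if $D<n\ell$, and a word is \emph{good} if it has no bad repeat. A good word contains no undirected power of exponent greater than $(k-1)/(k-2)$. By K\"onig's lemma, the upper bound in Theorem~\ref{Main} follows once we have arbitrarily long good words on $k$ letters.

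\section{\boldmath $\URT(k)\geq\frac{k-1}{k-2}$ for $k\geq 4$}\label{Lower}

\begin{theorem}[Currie and Mol]\label{LowerThm}
For $k\geq 4$, no infinite word on $k$ letters is undirected $(k-1)/(k-2)$-free.
\end{theorem}

\begin{proof}
Suppose that $w_0w_1\cdots$ is such a word. Any $k-1$ consecutive letters are distinct. Since $k\leq 2(k-2)$, no repeat of length $2$ has distance $k-1$ or $k$.

Call $i$ \emph{full} if $w_i\cdots w_{i+k-1}$ contains all $k$ letters. If $i$ is not full, then $w_{i+k-1}=w_i$. So one of any two consecutive indices is full. If $i$ is full and $i+1$ is not, then $w_{i+k}=w_{i+1}$, and the fullness of $i+2$ gives $w_{i+k+1}=w_i$. This is a reverse repeat of length $2$ and distance $k$. Hence all large indices are full, and the word eventually has period $k$, a contradiction.
\end{proof}

\section{\boldmath $\URT(4)=\frac32$}\label{Four}

Call a word on four letters \emph{sparse} if any three consecutive letters are distinct and every repeat with $\ell\geq 3$ has $D\geq 2\ell-2$. Let $V$ be sparse. Read its overlapping factors $abc$ of length $3$ from left to right, letting $z$ denote the fourth letter in each case. Form $\varphi(V)$ by concatenating the blocks $aczac$, and form $\psi(V)$ by concatenating the blocks $bzb$. Both operations commute with reversal.

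\begin{theorem}\label{FourThm}
If $V$ is sparse, then $\varphi(V)$ is sparse and $\psi(V)$ is good. Consequently, there are arbitrarily long good words on four letters.
\end{theorem}

\begin{proof}
The consequence follows by iterating $\varphi$ on a word of three distinct letters, since $|\varphi(V)|=5(|V|-2)$.

We start with an observation about both operations. Let the blocks have length $2h+1$. Suppose that a repeat matches block boundaries with block boundaries, that $x$ contains the middle letters of exactly $d\geq 1$ blocks, and that $x$ determines the $d+2$ letters of $V$ which produce these blocks. Then
\begin{equation}\label{Descent}
D\geq 2\ell.
\end{equation}
Indeed, we obtain a repeat of length $d+2$ in $V$. (In the reverse case the occurrences are disjoint, as $V$ has no palindrome of length greater than $1$.) Its distance is at least $2d+2$, so at least $d+2$ blocks separate the two groups of $d$ blocks. Each of $x$ and $x'$ extends at most $h$ letters beyond its group on either side. Thus $D-\ell\geq (2h+1)(d+2)-2h>(2h+1)d+2h\geq\ell$.

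Now let $U=\varphi(V)$. Three consecutive blocks have the form
\[
aczac\;\; buu'bu\;\; cvv'cv,\qquad \{u,u'\}=\{a,z\},\quad \{v,v'\}=\{b,u'\}.
\]
So any three consecutive letters are distinct, and $U_i=U_{i+D}$ is possible only as follows:
\[
\begin{array}{c|cccccc}
D&3&4&5&6&7&8\\\hline
i\bmod 5&0,1,3&2,3&2&0,3,4&0,2&3
\end{array}
\]
For $D=9$, equality cannot hold at both positions $2$ and $3$ of a block, since $b\in\{v,v'\}$. Hence a direct repeat with $\ell\geq 3$ has $(\ell,D)=(3,6)$, or has $\ell\leq 5$ and $D=9$, or has $D\geq 10$. For a reverse repeat with $\ell\geq 3$, the three innermost pairs of letters cannot be at distances $3,5,7$ or $4,6,8$, by the table, so $D\geq\ell+4$. This settles $\ell\leq 6$.

The equality $U_i=U_{i+3}$ always holds for $i\equiv 0,1$ and never holds for $i\equiv 2,4\pmod 5$. Its truth values at four consecutive indices therefore determine these indices modulo $5$. So a repeat with $\ell\geq 7$ respects block boundaries. Any three consecutive letters of $aczac$ determine $abc$, so~\eqref{Descent} applies. Thus $U$ is sparse.

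In $\psi(V)$, adjacent letters differ, and successive pairs of adjacent letters form the sets
\[
\{b,z\},\ \{b,z\},\ \{b,c\},\ \{c,u'\},\ \{c,u'\},\ \{c,u\},\ \dots.
\]
Sets two or three places apart differ, so no repeat with $\ell\leq 2$ is bad. The palindromes of length $3$ are exactly the blocks. Of two equal letters at distance $3$, $4$ or $5$, one is the middle of a block. So a bad repeat of length $3$ would consist of two equal consecutive blocks, which is impossible.

Finally, let $\ell\geq 4$. Then $x$ contains a block or has the form $zbcu'$, so the repeat respects block boundaries. For each block $bzb$ whose middle letter lies in $x$, the word $x$ shows $b$, $z$, and one of $a$ and $c$. It therefore determines $abc$, and~\eqref{Descent} applies.
\end{proof}

\section{\boldmath $\URT(k)=\frac{k-1}{k-2}$ for all $k\geq 5$}\label{Rest}

\subsection{An encoding by two queues}

Divide the alphabet into $r+s$ \emph{moving letters} and $k-r-s$ \emph{markers}. A \emph{state} is an arrangement of the moving letters in two queues, with \emph{slots}
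\[
X_0,\dots,X_{r-1}\qquad\text{and}\qquad Y_0,\dots,Y_{s-1}.
\]
In one \emph{step}, every letter advances one slot. The letters leaving $X_{r-1}$ and $Y_{s-1}$ enter $X_0$ and $Y_0$, respectively, in a \emph{straight} step $S$. They enter $Y_0$ and $X_0$, respectively, in a \emph{crossing} $C$. A \emph{walk} is a sequence of states $\sigma_0,\sigma_1,\dots$ in which a step, called step $t$, leads from $\sigma_{t-1}$ to $\sigma_t$.

If a letter occupies the same slot in $\sigma_t$ and $\sigma_{t+j}$, where $j\geq 1$, then
\begin{equation}\label{Passes}
j=\alpha r+\beta s.
\end{equation}
Here $\alpha$ and $\beta$ count the passes through $X$ and through $Y$ that the letter completes in the meantime. In particular, $\alpha\geq 1$ for an $X$-slot, and $\beta\geq 1$ for a $Y$-slot.

A \emph{template} is a word, of length $P$ say, whose symbols are slots and markers. Filling the slots according to $\sigma_t$ gives \emph{row} $t$, and the \emph{word of the walk} is the concatenation of its rows. We speak of $X$-positions and $Y$-positions in this word. A repeat is \emph{aligned} if it is direct and $P$ divides $D$.

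A walk has a \emph{return} of length $d\geq 1$ and shift $j\geq 1$ if $\sigma_t=\sigma_{t+j}$ for $d$ consecutive values of $t$. A template is \emph{$L$-readable} if there is a constant $p_0$ such that the factor of length $L$ at any position $p$, together with $p\bmod P$, determines $\sigma_{\lfloor (p+p_0)/P\rfloor}$.

\begin{Lemma}\label{Read}
For an $L$-readable template, an aligned repeat with $\ell\geq L$ and $D=jP$ yields a return with shift $j$ whose length $d$ satisfies $\ell\leq dP+L-1$.
\end{Lemma}

\begin{proof}
The $\ell-L+1$ factors of length $L$ in $x$ determine at least $(\ell-L+1)/P$ consecutive states. Their copies in $x'$ determine the same states $j$ steps later.
\end{proof}

Suppose that, in a reverse repeat, $x$ contains exactly one marker, which is matched with the same place of the template $j$ rows later. We call the parts of $x$ before and after the marker its \emph{arms}. If they have lengths $\lambda$ and $\lambda'$, then
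\begin{equation}\label{Arms}
\ell=\lambda+\lambda'+1\qquad\text{and}\qquad D=jP+\lambda-\lambda'.
\end{equation}
Each arm occurs on both sides of the marker, so it is no longer than the shorter of the two adjacent runs of moving letters.

\subsection{The construction for $k\geq 9$}

Write $k=4r-h$ with $h\in\{1,2,3,4\}$, and put $s=r+1$. Then $r\geq 3$, and $r\geq 4$ if $h=4$. We use the following template, in which each $\mk$ stands for a different marker:
\[
\begin{array}{lll}
h=1:& Y_rY_0\mk X_0\mk Y_1\mk X_1\mk & \prod_{i=2}^{r-2}(Y_i\mk X_i\mk),\\[3pt]
h=2:& Y_rY_0X_0\mk Y_1\mk X_1\mk & \prod_{i=2}^{r-2}(Y_i\mk X_i\mk),\\[3pt]
h=3:& Y_rX_0Y_0Y_1\mk X_1\mk & \prod_{i=2}^{r-2}(Y_i\mk X_i\mk),\\[3pt]
h=4:& Y_rY_0\mk X_0\mk Y_1Y_2X_1X_2\mk & \prod_{i=3}^{r-2}(Y_i\mk X_i\mk).
\end{array}
\]
Every slot except $X_{r-1}$ and $Y_{r-1}$ appears once, and there are $2r-1-h$ markers. So the alphabet has $k$ letters, and $P=n$.

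To describe the walk, say that the letter in slot $X_i$ of $\sigma_t$ sits in \emph{$X$-seat} $(t-i)\bmod r$, and that the letter in slot $Y_i$ sits in \emph{$Y$-seat} $(t-i)\bmod s$. A straight step leaves every letter in its seat. A crossing at step $t$ exchanges the occupants of $X$-seat $t\bmod r$ and $Y$-seat $t\bmod s$. Call a walk \emph{admissible} if its crossings are
\begin{enumerate}
\item[(i)] all steps $t$ with $t\equiv 1\pmod r$ and $t\not\equiv 0\pmod s$;
\item[(ii)] some of the steps $t\equiv 2\pmod{rs}$; and
\item[(iii)] some of the steps $t\equiv 0\pmod{rs}$.
\end{enumerate}
We use the choices in (ii) to make a clock with a long period, and those in (iii) to break its periodicity.

\begin{Lemma}\label{BigWalk}
There is an infinite admissible walk in which every return satisfies $j\geq n(d+2)$.
\end{Lemma}

\begin{proof}
The crossings (i) and (ii) permute the $r+2$ letters in $X$-seats $1,2$ and $Y$-seats $1,\dots,r$. Between consecutive steps congruent to $2$ modulo $rs$, the crossings (i) exchange $X$-seat $1$ once with each of these $Y$-seats, always in the same order. Their product is an $(r+1)$-cycle $\rho$. A crossing (ii) is a transposition $\tau$ that joins $X$-seat $2$ to this cycle. So $\rho$ and $\tau$ generate all $N=(r+2)!$ permutations.

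Form a digraph whose vertices are the pairs $\{g,g\tau\}$ of seatings of these letters, with one arc for each seating $g$, leading from the pair containing $g$ to the pair containing $g\rho$. It is connected, and all indegrees and outdegrees are $2$, so it has an Euler circuit. This lists all $N$ seatings cyclically so that each $g$ is followed by $g\rho$ or $g\rho\tau$. Choose the crossings (ii) to follow this list periodically. Then the seatings of these letters at times $t$ and $t+mrs$ agree only if $N$ divides $m$.

For $i\geq 1$, let $\delta_i\in\{1,2\}$ be the last nonzero digit of $i$ in base $3$, and put $\delta_0=1$. Choose the crossings (iii) so that, for $irs\leq t<(i+1)rs$, the order of the two letters in the seats numbered $0$ records $\delta_i$.

Consider a return. The slots of these two letters determine $t$ modulo $r$ and modulo $s$. Hence $j=mrs$ for some $m$, and $N$ divides $m$. Let $3^v$ be the largest power of $3$ dividing $m$. Since $\delta_i\neq\delta_{i+m}$ whenever $i\equiv m\pmod{3^{v+1}}$, we have $d\leq(3^{v+1}-1)rs$.

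Let $N'$ be the largest divisor of $N$ prime to $3$. If $r\leq 4$, then $N'\geq 40$ and $n\leq 13$. If $r\geq 5$, then $5!\,(r+1)(r+2)$ divides $N$, so $N'\geq 40(r+1)$, while $n<4r$. In both cases $N'\geq 3n$. Therefore
\[
j\geq 3^vN'rs\geq n\,3^{v+1}rs\geq n(d+rs)\geq n(d+2).\qedhere
\]
\end{proof}

\begin{theorem}\label{BigThm}
For $k\geq 9$, the word of the walk in Lemma~\ref{BigWalk} is good.
\end{theorem}

\begin{proof}
Each marker recurs at distance $n$. A moving letter of one row is either absent from the next row or lies further to the right in it, so it recurs at distance greater than $n$. We may therefore assume that $\ell\geq 2$.

\medskip\noindent
\emph{Case 1: $x$ contains no marker.} Suppose that $x$ lies in row $t$, and name each letter by its slot in $\sigma_t$. The runs of two or more moving letters are
\[
\begin{array}{c|l|l|l}
h&\text{row }t&\text{row }t+1&\text{row }t+2\\\hline
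1&Y_rY_0&Y_{r-1}v&Y_{r-2}v'\\
2&Y_rY_0X_0&Y_{r-1}vu&Y_{r-2}v'u'\\
3&Y_rX_0Y_0Y_1&Y_{r-1}uvY_0&Y_{r-2}u'v'v\\
4&Y_rY_0,\ \ Y_1Y_2X_1X_2&Y_{r-1}v,\ \ Y_0Y_1X_0X_1&Y_{r-2}v',\ \ vY_0uX_0
\end{array}
\]
where $\{u,v\}=\{X_{r-1},Y_r\}$ and $\{u',v'\}=\{X_{r-2},Y_{r-1}\}$. The only adjacent pair of row $t$ that reappears here is $\{Y_r,Y_0\}$ for $h=4$, at distance greater than $2n$. This settles $\ell=2$.

If $\ell\in\{3,4\}$, then the interior letters of $x$ and $x'$ occupy interior slots of runs. These slots are $Y_0$ for $h=2$, are $X_0,Y_0$ for $h=3$, and are $Y_2,X_1$ for $h=4$. A letter in $X_0$ needs at least three steps to reach an interior slot again, and is then no further left in its row. From any other interior slot, it needs at least four steps. So $D\geq 3n$ if $\ell=3$. If $\ell=4$, then $x$ and $x'$ are whole runs, and $D\geq 4n$.

\medskip\noindent
\emph{Case 2: $x$ contains a marker, and the repeat is not aligned.} Each marker occurs once per row, so this is a reverse repeat. Two successive markers never recur in the opposite order at the same separation. This is clear from their cyclic order if there are at least three markers; otherwise $k=9$, and the separations are $2$ and $5$. So $x$ contains only one marker, and~\eqref{Arms} applies.

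The neighbours of a marker occupy slots $Y_i,X_i$ or slots $X_i,Y_{i+1}$ of one state. (The first letter of a row is in slot $Y_{r-1}$ of the preceding state.) To get from one of these two slots to the other takes at least $r$ steps in one direction, and at least $r+1$ in the other. Hence $j\geq r$, and $j\geq r+1$ if both arms are nonempty.

If $k\neq 12$, then the arms have length at most $1$. So either $\ell=2$ and $D\geq 3n-1$, or $\ell=3$ and $D\geq 4n$. If $k=12$, then $r=4$ and the arms have length at most $2$. So $D\geq 4n-2$ for $\ell\leq 3$, while $D\geq 5n-1$ for $\ell=4$, and $D\geq 5n$ for $\ell=5$. None of these repeats is bad.

\medskip\noindent
\emph{Case 3: the repeat is aligned.} Write $D=jn$, and suppose that the repeat is bad, so that $\ell>j$.

A factor of length $n+1$ that begins with a moving letter shows $2r$ distinct moving letters, which is all but one. If it begins at the start of row $t$, then their slots in $\sigma_t$ are known. If it begins later in row $t$, then their slots in $\sigma_{t+1}$ are known. No two markers are adjacent, so the factor of length $n+2$ at position $p$ determines $\sigma_{\lceil p/n\rceil}$. Thus the template is $(n+2)$-readable. If $\ell\geq n+2$, then Lemmas~\ref{Read} and~\ref{BigWalk} give $\ell\leq dn+n+1\leq j$, a contradiction. Hence $j<n+2<4r\leq rs$.

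Successive $Y$-positions are at most $4$ apart. So are successive $X$-positions, except for one gap of $5$ per row when $h\in\{1,4\}$. By~\eqref{Passes}, if $x$ had no $Y$-position then $\ell\leq 3\leq r\leq j$, and if $x$ had no $X$-position then $\ell\leq 4\leq s\leq j$. So $x$ has positions of both kinds. Since $j<rs$ and $\gcd(r,s)=1$, equation~\eqref{Passes} has only one solution in nonnegative integers. All moving letters of $x$ share this solution, so $\alpha,\beta\geq 1$. In particular, $\ell>j\geq r+s\geq 7$.

Suppose that $x$ contains two successive $X$-positions. Their letters occupy two $X$-slots of some state $\sigma_t$, and the same slots of $\sigma_{t+j}$. As $\beta\geq 1$, each of them enters a $Y$-seat and leaves it again during these $j$ steps. But in fewer than $rs$ steps, $Y$-seat $2$ takes part in at most two crossings, and every other $Y$-seat in at most one. So at most one letter can do this, a contradiction.

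Thus $x$ has just one $X$-position, which forces $\ell=8$, $j=7$, $k=11$ and $\alpha=\beta=1$. Then $x$ covers $\mk Y_3Y_0\mk X_0\mk Y_1\mk$ or $\mk Y_1\mk X_1\mk Y_3Y_0\mk$. In either case it contains the letters in two adjacent $Y$-slots of one state. These letters cross into $X$ at consecutive steps, and hence into different seats. Each crosses back three steps later. But only $X$-seat $1$ takes part in two crossings three steps apart, a final contradiction.
\end{proof}

\subsection{The construction for $k\in\{5,6,7,8\}$}

Now take $r=2$ and $s=3$. Rename the slots $Y_2,X_1,Y_1,X_0,Y_0$ as $\w{a},\w{b},\w{c},\w{d},\w{e}$, and write a state by listing their contents in this order. The steps become
\[
S\colon\w{abcde}\mapsto\w{cdeba},\qquad C\colon\w{abcde}\mapsto\w{cdeab}.
\]
Let $\mu$ replace each state by four rearrangements of it, according to the rule
\[
\mu(\w{abcde})=(\w{bcade},\ \w{adecb},\ \w{ecbad},\ \w{badec}).
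\]
These four states are joined by the steps $SCC$. If $\sigma'$ follows $\sigma$ by $S$, then $\mu(\sigma')$ follows $\mu(\sigma)$ by $C$, and the same holds with $S$ and $C$ exchanged. So $\mu^m(\w{abcde})$ is a walk with $4^m$ states, whose steps follow the pattern $SCC{*}\,SCC{*}\cdots$. Table~\ref{States} lists the states that can lie at most four steps after a given one, whose letters we name $\w{abcde}$.

\begin{table}[ht]
\centering
{\ttfamily
\begin{tabular}{c|cccc}
\textrm{Steps}&$1$&$2$&$3$&$4$\\\hline
$SSCC$&cdeba&ebadc&adceb&cebad\\
$SCCS$&cdeba&ebacd&acdeb&debca\\
$SCCC$&cdeba&ebacd&acdeb&debac\\
$CSSC$&cdeab&eabdc&bdcae&caebd\\
$CSCC$&cdeab&eabdc&bdcea&ceabd\\
$CCSS$&cdeab&eabcd&bcdae&daecb\\
$CCSC$&cdeab&eabcd&bcdae&daebc\\
$CCCS$&cdeab&eabcd&bcdea&deacb
\end{tabular}}
\caption{The states one to four steps after $\w{abcde}$.}\label{States}
\end{table}

\begin{Lemma}\label{SmallWalk}
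Every return in $\mu^m(\w{abcde})$ satisfies $j\geq 6d+5$.
\end{Lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being vacuous. If $4$ divides $j$, then the preceding walk has a return with shift $j/4$ and length at least $d/4$, since each term of $\mu(\sigma)$ determines $\sigma$. So $j\geq 6d+20$.

Otherwise, each equality in the return identifies term $u$ of some $\mu(\sigma)$ with term $v\neq u$ of some $\mu(\sigma')$. Here $\sigma'$ is $i$ steps after $\sigma$, and $j=4i+v-u$. Naming the letters so that $\sigma=\w{abcde}$, we solve for $\sigma'$:
\[
\begin{array}{c|cccc}
&v=0&v=1&v=2&v=3\\\hline
u=0&&\w{bedca}&\w{daceb}&\w{cbead}\\
u=1&\w{eadcb}&&\w{cedba}&\w{dabec}\\
u=2&\w{becad}&\w{edacb}&&\w{cedba}\\
u=3&\w{dbaec}&\w{bcead}&\w{edacb}&
\end{array}
\]
None of these is $\sigma$ or appears in Table~\ref{States}. So $i\geq 5$ and $j\geq 17$, which suffices for $d\leq 2$.

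Let $d\geq 3$. The $d-1$ steps inside the return agree with their shifts. Comparing $SCC{*}$ with its shifts shows that $d\leq 4$, and that the pairs $(u,v)$ are consecutive terms of
\[
(1,2),(2,3),(3,0),(0,1)\qquad\text{or of}\qquad(2,1),(3,2),(0,3),(1,0).
\]
The second term must occur. So we may take $\sigma'=\w{cedba}$ and $j=4i+1$, or $\sigma'=\w{edacb}$ and $j=4i-1$. We are done if $j\geq 29$. In the other cases, undoing $i-4$ steps from $\sigma'$ shows that the fourth state after $\sigma$ ends as follows:
\[
\begin{array}{c|ccc}
\sigma'&i=5&i=6&i=7\\\hline
\w{cedba}&\w{ced}&\w{abc},\w{bac}&\\
\w{edacb}&\w{eda}&\w{bce},\w{cbe}&\w{adb},\w{dab},\w{adc},\w{dac}
\end{array}
\]
Only the ending $\w{bac}$ occurs in the last column of Table~\ref{States}. There $j=25$, and the step after $\sigma$ is $S$. The step after $\mu(\sigma)$ is then $C$, so the return cannot continue from $(3,0)$ to $(0,1)$. Hence $d\leq 3$, and $25\geq 6d+5$.
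\end{proof}

We use the following templates, with markers $\w{0},\w{1},\w{2}$:
\[
\begin{array}{lll}
k=5:&\w{cadc\,ebae\,dcad\,becb\,adea\,cbec\,dabd}&(P=28),\\
k=6:&\w{0ebdaecb0dcabec}&(P=15),\\
k=7:&\w{0abc1daeb}&(P=9),\\
k=8:&\w{0ab1c2daeb}&(P=10).
\end{array}
\]
The division into groups of four letters for $k=5$ comes from the morphism $g_5$ of~\cite{CM21}.

\begin{theorem}\label{SmallThm}
For $5\leq k\leq 8$ and every $m$, the word of $\mu^m(\w{abcde})$, with its first row deleted, is good.
\end{theorem}

\begin{proof}
The deletion serves only to give every row a preceding state. Up to renaming the moving letters, consecutive rows read as follows, where $\{p,q\}=\{\w{a},\w{b}\}$ and $\{u,v\}=\{\w{c},\w{d}\}$:
\[
\begin{array}{ll}
k=5:&\w{cadc\,ebae\,dcad\,becb\,adea\,cbec\,dabd}\mid{}\\
&\w{ec}p\w{e}\;q\w{dc}q\;p\w{ec}p\;\w{d}q\w{ed}\;\w{c}pq\w{c}\;\w{ed}q\w{e}\;p\w{cd}p,\\[3pt]
k=6:&\w{0ebdaecb0dcabec}\mid \w{0}q\w{d}p\w{c}q\w{ed0}p\w{ecd}q\w{e}\mid \w{0}vpu\w{e}vqp\w{0}uq\w{e}pvq,\\[3pt]
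k=7:&\w{0abc1daeb}\mid\w{0cde1}p\w{c}q\w{d}\mid\w{0e}pq\w{1}u\w{e}vp,\\[3pt]
k=8:&\w{0ab1c2daeb}\mid\w{0cd1e2}p\w{c}q\w{d}\mid\w{0e}p\w{1}q\w{2}u\w{e}vp.
\end{array}
\]
Inspecting the repeats that start in the first row of these words gives three facts.
\begin{enumerate}
\item[(A)] No repeat with $\ell\leq 3$ is bad.
\item[(B)] For $k=5$, repeats of length $4$ have $D\geq 18$.
\item[(C)] For $k=6$, repeats of length $4$ have $D\geq 28$ if direct, and $D\geq 27$ if reverse.
\end{enumerate}
From now on, let $\ell\geq 4$. The repeat contains one of length $4$, whose distance is $D$ in the direct case and $D-\ell+4$ in the reverse case. So (B) settles $\ell\leq 6$ for $k=5$, and (C) settles $\ell\leq 7$ for $k=6$.

\medskip\noindent
\emph{Aligned repeats.} Write $D=jP$, and note that $n\leq 6$ and $5P\geq 8n$. Any four consecutive positions include a $Y$-position, and any five include an $X$-position too. By~\eqref{Passes}, we have $j\geq 3$, and $j\geq 5$ if $\ell\geq 5$. This settles $\ell\leq 8$.

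The letters in slots $\w{c},\w{d},\w{e}$ of a state are those in slots $\w{a},\w{b},\w{c}$ of the next. It follows that a factor of length $9$ starting in row $t$ shows four slots of $\sigma_t$ if it starts no later than the last $\w{a}$ of the template, and shows four slots of $\sigma_{t+1}$ otherwise. So the templates are $9$-readable. For $\ell\geq 9$, Lemmas~\ref{Read} and~\ref{SmallWalk} give
\[
D\geq(6d+5)P\geq n(dP+8)\geq n\ell.
\]

\medskip\noindent
\emph{Other repeats, $k\in\{7,8\}$.} Either $x$ contains a marker, or $x$ and $x'$ both fill the run $\w{daeb}$. So an unaligned repeat is a reverse repeat. As in Case~2 of Theorem~\ref{BigThm}, $x$ contains at most one marker, and hence $\ell\leq 7$. If there is a marker, then some arm has length at least $2$.

Attach to each marker $\w{0}$ the state of the preceding row, and to each other position the state of its own row. If the state attached to the marker or run in $x$ is $\w{abcde}$, then the corresponding state for $x'$ must have the form
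\[
\begin{array}{ll}
{*}{*}\w{be}{*}\ \text{ or }\ {*}\w{c}{*}{*}\w{d}&\text{for the marker $\w{0}$, in the context $\w{eb0cd}$};\\
\w{b}{*}{*}\w{c}{*}\ \text{ or }\ {*}\w{ad}{*}{*}&\text{for the marker $\w{1}$ when $k=7$, in the context $\w{bc1da}$};\\
\w{edcba}&\text{for the run $\w{daeb}$}.
\end{array}
\]
(When $k=8$, the markers $\w{1}$ and $\w{2}$ allow no arm of length $2$.) No entry of Table~\ref{States} has any of these forms. So $D\geq 5P-3\geq 7n$.

\medskip\noindent
\emph{Other repeats, $k=6$.} Here $\ell\geq 8$, so $x$ contains a marker. Call the markers in positions $0$ and $8$ of a row \emph{first} and \emph{second}. The two letters at distance $2$ from a marker are equal exactly when it is a second marker. Reading away from a marker in either direction, the letters at distances $1$ and $5$ are equal exactly when it is a first marker. So a repeat that matches markers of different kinds has $\ell\leq 1+1+4$.

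Our repeat therefore matches markers of the same kind, and so it is a reverse repeat. The separations $8$ and $7$ between markers differ, so $x$ contains just one marker. Its arms have length at most $6$, so both are nonempty and one has length at least $4$. The contexts $\w{a0e}$ and $\w{cb0dc}$ show that, if the marker of $x$ is in a row with state $\w{abcde}$, then that of $x'$ is in a row with state $\w{e}{*}{*}{*}\w{a}$ or ${*}\w{dcb}{*}$. Neither form occurs in Table~\ref{States}. So $D\geq 5P-5>4\cdot 13\geq n\ell$.

\medskip\noindent
\emph{Other repeats, $k=5$.} Here $\ell\geq 7$. Call the seven groups of four letters in a row \emph{pieces}. Equal letters at distance $3$ occur only as the ends of a piece. Since $x$ contains a whole piece, the repeat matches pieces with pieces.

The letters at positions $i$ and $i+4$ are always equal for $i\equiv 6,18\pmod{28}$, and are never equal unless $i\equiv 6,18,26\pmod{28}$. Such a pair consists of third letters of pieces, which reversal would turn into second letters. So in a reverse repeat $x$ contains no such pair, and $\ell\leq 19$. No nonzero shift modulo $28$ carries $\{6,18\}$ into $\{6,18,26\}$. Applying this to the shifts $D$ and $-D$ of an unaligned direct repeat gives two residues modulo $28$, both congruent to $2$ modulo $4$, at which no factor of length $5$ of $x$ can start. So in this case $\ell\leq 27$.

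\begin{table}[ht]
\centering
{\ttfamily
\begin{tabular}{cc|ccccccc}
\textrm{Row}&\textrm{State}&\multicolumn{7}{c}{\textrm{Pieces, without their last letters}}\\\hline
$0$&abcde&cad&eba&dca&bec&ade&cbe&dab\\\hline
$1$&cdeba&ecb&adc&\ul{bec}&dae&cba&eda&bcd\\
&cdeab&eca&bdc&aec&dbe&cab&edb&acd\\\hline
$2$&ebadc&[aed]&\ul{cbe}&dae&bca&edc&abc&deb\\
&ebacd&aec&dbe&cae&bda&ecd&abd&[ceb]\\
&eabdc&bed&cae&dbe&acb&edc&bac&dea\\
&eabcd&\ul{bec}&dae&\ul{cbe}&adb&ecd&bad&cea\\\hline
$3$&adceb&cae&bda&eca&dbc&aeb&cdb&ead\\
&acdeb&dae&bca&eda&cbd&aeb&dcb&eac\\
&bdcae&cba&edb&acb&dec&bae&cde&abd\\
&bdcea&\ul{cbe}&adb&ecb&[dac]&bea&[cda]&ebd\\
&bcdae&[dba]&ecb&adb&ced&bae&dce&abc\\
&bcdea&dbe&acb&edb&\ul{cad}&bea&\ul{dca}&ebc
\end{tabular}}
\caption{Pieces for $k=5$. Copies of pieces of row $0$ are underlined, and their reversals are bracketed.}\label{Pieces}
\end{table}

Table~\ref{Pieces}, obtained from Table~\ref{States}, covers all pairs of pieces at distance at most $84$. A bad direct repeat has $D\leq 80$. By the table, its whole pieces can only be the fourth or sixth of a row. These are not adjacent, so $x$ has one whole piece, $\ell\leq 10$, and $D<30$. The only candidate is $\w{becb}$ at distance $24$. Its contexts are $\w{d\,becb\,a}$ and $\w{a\,becb\,d}$, so $\ell=4$, a contradiction.

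In a bad reverse repeat, the last whole piece of $x$ and its mirror image are at distance at most $D-\ell+10<2\ell+10\leq 48$. The only reversed pair of pieces at distance at most $48$ is at distance $40$. Hence $\ell\geq 16$, and $x$ also contains the preceding piece. That piece is reversed at distance $48$, a contradiction.
\end{proof}

Theorems~\ref{LowerThm}, \ref{FourThm}, \ref{BigThm} and~\ref{SmallThm} together prove Theorem~\ref{Main}.

\section{Conclusion}

For $k\geq 9$, no search is needed because each kind of repeat is excluded by a separate part of the construction. The markers control reversals, the coprime queue lengths control short aligned repeats, and the Euler circuit together with the ternary digits controls long ones. The circuit has length $(r+2)!$, whereas the argument needs only a clock whose period is prime to $3$ and at least $3(k-2)$. It would be interesting to know whether this spare room can be used to show that the number of good words grows exponentially with their length.

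\end{document}
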